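\documentclass[a4paper,12pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sep}{\mathfrak{S}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\non}{non}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem*{Cr*}{Corollary}
\newtheorem*{Pb*}{Problem}
\newdefinition{Df}{Definition}
\newdefinition{Rm}{Remark}

\begin{document}

\begin{frontmatter}

\title{On a problem of Johnson and Sinclair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a discontinuous linear map intertwining two bounded operators that have neither eigenvalues nor non-zero divisible subspaces. Thus the necessary conditions of Johnson and Sinclair for automatic continuity are not sufficient. Under the continuum hypothesis we characterize the range operators that make all intertwiners continuous, and we exhibit pairs of Hilbert space operators for which automatic continuity is independent of ZFC.
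\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $T$ and $S$ be operators on complex Banach spaces $X$ and $Y$; operators are always linear and bounded. An \emph{intertwiner} of the pair $(T,S)$ is a linear map $\theta\colon X\to Y$, not assumed continuous, such that $\theta T=S\theta$. This paper is about the following two conditions on the pair:
\begin{enumerate}
\item[(C1)] There is no \emph{critical eigenvalue}, that is, no eigenvalue $\lambda$ of $S$ for which $(T-\lambda)X$ has infinite codimension in $X$.
\item[(C2)] Either $p(T)=0$ for some non-zero polynomial $p$, or $S$ has no non-zero \emph{divisible subspace}, that is, no linear subspace $D\ne\{0\}$ with $(S-\lambda)D=D$ for all $\lambda\in\CC$.
\end{enumerate}

Our purpose is to show that a pair satisfying both conditions can have a discontinuous intertwiner.

The conditions come from the work of Johnson and Sinclair \cite{Johnson67,JS69,Sinclair74}, an account of which is given in \cite{Sinclair76}.

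\begin{Th}[Johnson, Sinclair]
If every intertwiner of $(T,S)$ is continuous, then (C1) and (C2) hold. The converse is true when the spectrum of $S$ is countable.
\end{Th}

Later positive results replace countability of the spectrum by local spectral theory. They cover generalized scalar operators \cite{Vrbova72}, decomposable $T$ with super-decomposable $S$ \cite{LN86}, and operators $T$ having the decomposition property $(\delta)$ with several classes of operators $S$; see \cite{LWZ95} and \cite[Section 5.4]{LN00}. In another direction, (C1) suffices for arbitrary $T$ when $S$ is convolution by a bounded measure on $L^1$ of a maximally almost periodic group \cite{AEV08}. The general question, which goes back to the papers of Johnson and Sinclair, has to our knowledge remained open.

\begin{Pb*}
Do (C1) and (C2) imply that every intertwiner of $(T,S)$ is continuous?
\end{Pb*}

The answer is negative, and in all our examples $T$ is the following operator.

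\begin{Df}
Let $\cH$ be the Hardy space of $\ell^2$-valued functions on the unit disc. We denote by $U$ the operator of multiplication by $z$ on $\cH$, the unilateral shift of infinite multiplicity.
\end{Df}

The main result is proved in paragraph \ref{SecZFC} and needs no axioms beyond ZFC.

\begin{Th}\label{Main}
There exist a Banach space $Y$ and an operator $S$ on $Y$ such that
\begin{itemize}
\item $S$ has no eigenvalues;
\item $\bigcap_{\lambda\in\CC}(S-\lambda)Y=\{0\}$, so $S$ has no non-zero divisible subspace;
\item the pair $(U,S)$ has a discontinuous intertwiner $\theta$.
\end{itemize}
\end{Th}

\begin{Rm}\label{Single}
The answer stays negative if the two operators are required to coincide. Indeed, $U\oplus S$ also has the first two properties, and it commutes with the discontinuous linear bijection $(f,y)\mapsto(f,y+\theta f)$ of $\cH\oplus Y$. In particular, $U\oplus S$ is bounded for two inequivalent complete norms.
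\end{Rm}

Under the continuum hypothesis (CH) we can say exactly what must replace (C2) when no restriction is placed on $T$.

\begin{Df}
A closed subspace $Z\subseteq Y$ is \emph{topologically divisible} for $S$ if $(S-\lambda)Z$ is a dense subset of $Z$ for every $\lambda\in\CC$.
\end{Df}

\begin{Th}\label{UnderCH}
Assume CH. For an operator $S$ of spectral radius less than one, the following are equivalent:
\begin{enumerate}
\item[(i)] for every operator $T$ on a Banach space, all intertwiners of $(T,S)$ are continuous;
\item[(ii)] all intertwiners of $(U,S)$ are continuous;
\item[(iii)] $S$ has no eigenvalues and no non-zero topologically divisible subspace.
\end{enumerate}
\end{Th}

The proof is in paragraph \ref{SecCH}. By scaling, (i) and (iii) are equivalent under CH for every $S$. The implication (iii)$\Rightarrow$(i) is a standard application of the stability lemma and holds in ZFC; the converse is the new part.

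If $S$ is normal and has no eigenvalues, then it has no non-zero divisible subspace (see \cite[Section 1.5]{LN00}), whereas the whole space is topologically divisible. So under CH the Problem has a negative answer on separable Hilbert spaces, and, as in Remark \ref{Single}, even for a single subnormal operator. For these examples some additional axiom is unavoidable, as we show in paragraph \ref{SecLaver}.

\begin{Df}
The cardinal $\non(\mathcal N)$ is the least size of a set of reals that is not Lebesgue null. The cardinal $\mathfrak b$ is the least size of a subset of $\N^\N$ whose members are not all eventually dominated by one sequence.
\end{Df}

\begin{Th}\label{Laver}
Assume $\non(\mathcal N)<\mathfrak b$. Let $S$ be a self-adjoint operator with absolutely continuous spectral measure, and let $T$ be any operator on a Banach space. Then every intertwiner of $(T,S)$ is continuous.
\end{Th}

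The inequality $\non(\mathcal N)<\mathfrak b$ holds in Laver's model \cite[Chapter 7]{BJ95}. Theorems \ref{UnderCH} and \ref{Laver} therefore give the following.

\begin{Cr*}
Let $S$ be multiplication by the variable on $L^2[0,1/2]$. If ZFC is consistent, then it neither proves nor refutes that $(U,S)$ has a discontinuous intertwiner.
\end{Cr*}

We do not decide whether ZFC alone yields some counterexample with $Y$ separable.

\section{Proofs}

\subsection{Preliminaries}

The starting point is Bereza's refutation \cite{Bereza25} of the conjecture of de Branges that a division axiom forces point evaluations to be continuous. There a Hamel basis is used to alter a linear map discontinuously in a way that respects division by $z-w$. We carry this idea over to intertwiners by taking the Hamel basis over a field of meromorphic functions. Its coordinate maps commute with multiplication and division by every $z-w$, but the coordinates of a holomorphic function may have poles. Both of our constructions are ways of accommodating these poles in a Banach space.

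Fix $\rho\in(0,1)$ and put $\Delta=\{|z|<\rho\}$. We write $\N=\{1,2,\dots\}$, $\{e_n\}_{n\in\N}$ for the standard basis of $\ell^2$, and $\mathfrak c$ for the cardinality of $\CC$.

\begin{Df}
Let $\cO$ be the ring of germs of holomorphic functions on $\overline\Delta$, and let $\cM$ be its field of fractions. Let $\cO(\ell^2)$ be the $\cO$-module of $\ell^2$-valued holomorphic germs on $\overline\Delta$, and let $\cM(\ell^2)$ consist of the quotients of such germs by non-zero elements of $\cO$.
\end{Df}

A non-zero element of $\cM$ has finitely many zeros and poles in $\overline\Delta$. The set $\cM(\ell^2)$ is a vector space over $\cM$, and $\cH\subseteq\cO(\ell^2)$ by restriction.

\begin{Lm}\label{Basis}
The space $\cM(\ell^2)$ has a Hamel basis $\cB\subseteq\cO(\ell^2)$ over $\cM$ that contains the constant functions $e_n/n$, $n\in\N$. It satisfies $|\cB|\le\mathfrak c$, and for each finite $\cC\subseteq\cB$ the set
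\[ N(\cC)=\{\lambda\in\overline\Delta : \text{the family } (b(\lambda))_{b\in\cC} \text{ is linearly dependent in } \ell^2\} \]
is finite.
\end{Lm}
\begin{proof}
The constants $e_n/n$ are independent over $\cM$ and lie in the spanning set $\cO(\ell^2)$, so they extend to a basis inside that set. A germ is determined by its Taylor coefficients at $0$, whence $|\cB|\le\mathfrak c$. The matrix $(\langle b(\cdot),e_n\rangle)_{b\in\cC,\,n\in\N}$ has entries in $\cO$, and its rows are independent over $\cM$. Hence it has a non-zero minor of order $|\cC|$. This minor belongs to $\cO$ and vanishes on $N(\cC)$.
\end{proof}

From now on $\cB$ denotes such a basis.

\begin{Df}
The \emph{separating space} $\Sep(\theta)$ of a linear map $\theta\colon X\to Y$ is the set of all $y\in Y$ for which there are $x_n\to0$ with $\theta x_n\to y$.
\end{Df}

It is a closed linear subspace. By the closed graph theorem, it is zero exactly when $\theta$ is continuous.

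\subsection{Construction of the operator $S$}\label{SecZFC}

Here $\rho=1/2$. We shall measure the coordinates of a function by weighted $\ell^1$-norms of their partial fraction expansions. The weights are chosen so that divisibility fails in the completion, and the next lemma supplies their essential part.

\begin{Lm}\label{Weights}
There are functions $a_b\colon\Delta\to[0,\infty)$, $b\in\cB$, with the following property. Let $\Omega\subseteq\Delta$ be an open disc, let $\cC\subseteq\cB$ be countably infinite, and let $G_b$, $b\in\cC$, be holomorphic functions on $\Omega$, none identically zero. Then
\[ \sum_{b\in\cC}a_b(\mu)|G_b(\mu)|=\infty\quad\text{for some }\mu\in\Omega. \]
\end{Lm}
\begin{proof}
Since $\mathfrak c^{\aleph_0}=\mathfrak c$, all such triples can be listed as $(\Omega_\alpha,\cC_\alpha,(G_b^\alpha)_{b\in\cC_\alpha})$, $\alpha<\mathfrak c$. By recursion choose distinct points $\mu_\alpha\in\Omega_\alpha$ such that $G^\alpha_b(\mu_\alpha)\ne0$ for all $b\in\cC_\alpha$. This is possible because at each step we avoid only countably many zeros and fewer than $\mathfrak c$ earlier points. Put $a_b(\mu_\alpha)=1/|G_b^\alpha(\mu_\alpha)|$ for $b\in\cC_\alpha$, and let all remaining values be zero.
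\end{proof}

For $b\in\cB$, $\lambda\in\Delta$ and $k\in\N$ put
\[ w_b(\lambda,k)=(k!)^3+a_b(\lambda)+\sum_{j=0}^{k-1}\frac{\|b^{(j)}(\lambda)\|_{\ell^2}}{j!}. \]
Let $\cG$ be the Banach space of holomorphic functions $g$ on $\Delta$ with
\[ \|g\|_\cG=\sup_{z\in\Delta}|g(z)|\,e^{-1/(\rho-|z|)}<\infty. \]
An element of $\cM$ without poles in $\Delta$ grows at most like a power of $(\rho-|z|)^{-1}$, so it belongs to $\cG$.

\begin{Df}
Let $W$ be the Banach space of families $y=(g_b,c_{b,\lambda,k})$, where $g_b\in\cG$ and $c_{b,\lambda,k}\in\CC$ for $b\in\cB$, $\lambda\in\Delta$, $k\in\N$, such that
\[ \|y\|=\sum_b\|g_b\|_\cG+\sum_{b,\lambda,k}w_b(\lambda,k)|c_{b,\lambda,k}|<\infty. \]
Define $A\colon W\to W$ by
\[ Ay=\Big(zg_b+\sum_\lambda c_{b,\lambda,1},\ \ \lambda c_{b,\lambda,k}+c_{b,\lambda,k+1}\Big). \]
\end{Df}

Thus $A$ multiplies each formal sum $g_b+\sum_{\lambda,k}c_{b,\lambda,k}(z-\lambda)^{-k}$ by $z$. The weights are at least one and increase with $k$, so $\|A\|\le2$. Every $y\in W$ has only countably many non-zero entries. We associate with it the principal parts
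\[ P_{b,\lambda}(\mu)=\sum_{k\ge1}c_{b,\lambda,k}(\mu-\lambda)^{-k},\qquad\mu\ne\lambda. \]
As $|c_{b,\lambda,k}|\le\|y\|(k!)^{-3}$, each $P_{b,\lambda}$ is an entire function of $(\mu-\lambda)^{-1}$ of order at most $1/3$.

\begin{Lm}\label{Division}
The operator $A$ has no eigenvalues. Suppose that $y=(g_b,c_{b,\lambda,k})$ equals $(A-\mu)\tilde y$, where $\mu\in\Delta$ and $\tilde y=(\tilde g_b,d_{b,\lambda,k})\in W$. Then $\sum_b\sum_{\lambda\ne\mu}|P_{b,\lambda}(\mu)|<\infty$, and
\begin{equation}\label{AtMu}
d_{b,\mu,1}=g_b(\mu)+\sum_{\lambda\ne\mu}P_{b,\lambda}(\mu),\qquad d_{b,\mu,k+1}=c_{b,\mu,k}\quad(k\in\N).
\end{equation}
\end{Lm}
\begin{proof}
For any $\mu\in\CC$ the equation $y=(A-\mu)\tilde y$ means that
\begin{equation}\label{System}
c_{b,\lambda,k}=d_{b,\lambda,k+1}-(\mu-\lambda)d_{b,\lambda,k},\qquad g_b=(z-\mu)\tilde g_b+\sum_\lambda d_{b,\lambda,1}.
\end{equation}
Let $\lambda\ne\mu$. Since $d_{b,\lambda,k}=O((k!)^{-3})$, the first relation telescopes to
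\begin{equation}\label{Telescope}
d_{b,\lambda,m}=-\sum_{k\ge m}c_{b,\lambda,k}(\mu-\lambda)^{m-1-k}.
\end{equation}
In particular $d_{b,\lambda,1}=-P_{b,\lambda}(\mu)$, which gives the summability. For $\mu\in\Delta$, setting $\lambda=\mu$ in the first relation of \eqref{System} and $z=\mu$ in the second gives \eqref{AtMu}.

Now let $y=0$ and $\mu\in\CC$. All $d_{b,\lambda,k}$ vanish, by \eqref{Telescope} and, if $\mu\in\Delta$, by \eqref{AtMu}. Then $(z-\mu)\tilde g_b=0$ for all $b$, so $\tilde y=0$.
\end{proof}

The poles of an element of $W$ may be dense in $\Delta$. To recover honest holomorphic functions we use a classical result \cite[Chapter 3]{Boas54}.

\begin{Th}[Wiman]\label{Wiman}
If $P$ is a non-constant entire function of order less than $1/2$, then $\limsup_{r\to\infty}\min_{|\zeta|=r}|P(\zeta)|=\infty$.
\end{Th}

\begin{Lm}\label{Uniqueness}
Let $y\ne0$ belong to $(A-\mu)W$ for every $\mu\in\Delta$, and put
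\[ \Lambda=\{\lambda\in\Delta: P_{b,\lambda}\not\equiv0\text{ for some }b\}. \]
Then there is an open disc $\Omega\subseteq\Delta\setminus\Lambda$ on which all the functions $G_b=g_b+\sum_{\lambda\in\Lambda}P_{b,\lambda}$ are holomorphic and at least one of them is not identically zero.
\end{Lm}
\begin{proof}
Let $K$ be the closure of $\Lambda$ relative to $\Delta$. If $|\mu-\lambda|\ge\delta>0$, then
\[ |P_{b,\lambda}(\mu)|\le\Big(\sup_k\frac{1}{\delta^{k}(k!)^{3}}\Big)\sum_kw_b(\lambda,k)|c_{b,\lambda,k}|. \]
So the series for $G_b$ converges uniformly on compact subsets of the open set $\Delta\setminus K$, and $G_b$ is holomorphic there. It suffices to derive a contradiction from the assumption that every $G_b$ vanishes on $\Delta\setminus K$; this includes the case $K=\Delta$. If $\Lambda$ were empty, the assumption would give $y=0$. Hence $K\ne\emptyset$.

Consider $h(\mu)=\sum_b\sum_{\lambda\ne\mu}|P_{b,\lambda}(\mu)|$, which is finite on $\Delta$ by Lemma \ref{Division}. Each $|P_{b,\lambda}|$, given the value $0$ at $\lambda$, is lower semicontinuous, and therefore so is $h$. The space $K$ is locally compact. By Baire's theorem there are $n\in\N$ and an open set $V\subseteq\Delta$ meeting $K$ such that $h\le n$ on $K\cap V$. Choose $\lambda_0\in\Lambda\cap V$ and $b$ with $P_{b,\lambda_0}\not\equiv0$. Then
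\[ |P_{b,\lambda_0}|\le n\quad\text{on }(K\cap V)\setminus\{\lambda_0\}. \]
By Theorem \ref{Wiman} there are circles $\Gamma_j\subseteq V$, with centre $\lambda_0$ and radii $r_j\to0$, on which $|P_{b,\lambda_0}|>n$. These circles must lie in $\Delta\setminus K$. Termwise integration gives, for each $k\in\N$,
\begin{align*}
0&=\frac1{2\pi i}\oint_{\Gamma_j}(\mu-\lambda_0)^{k-1}G_b(\mu)\,d\mu\\
&=c_{b,\lambda_0,k}+\sum_{0<|\lambda-\lambda_0|<r_j}\ \sum_{m=1}^k\binom{k-1}{m-1}(\lambda-\lambda_0)^{k-m}c_{b,\lambda,m}.
\end{align*}
The double sum tends to zero as $j\to\infty$, because $\sum_{\lambda,m}|c_{b,\lambda,m}|<\infty$. Thus $c_{b,\lambda_0,k}=0$ for all $k$, contrary to the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Each $f\in\cH$ is uniquely a finite sum $\sum_bm_bb$ with $m_b\in\cM$. Subtracting the principal parts at the poles in $\Delta$, write
\[ m_b=g_b+\sum_{\lambda\in\Delta}\sum_{k\ge1}c_{b,\lambda,k}(z-\lambda)^{-k}, \]
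where the sum is finite and $g_b\in\cG$. Put $\theta f=(g_b,c_{b,\lambda,k})\in W$. The map $\theta$ is linear, and $\theta U=A\theta$ by the definition of $A$. Let $Y$ be the closure of $\theta(\cH)$ in $W$. It is invariant under $A$, and we put $S=A|_Y$. By Lemma \ref{Division}, $S$ has no eigenvalues.

\medskip\noindent\textbf{$\theta$ is discontinuous:}

The constants $e_n/n$ tend to zero in $\cH$. They belong to $\cB$, so $\|\theta(e_n/n)\|=\|1\|_\cG>0$ for all $n$.

\medskip\noindent\textbf{The ranges of the operators $S-\mu$ have zero intersection:}

For $\mu\in\Delta$ define $R_\mu\colon W\to\ell^2$ by
\[ R_\mu(g_b,c_{b,\lambda,k})=\sum_{b,k}c_{b,\mu,k}\frac{b^{(k-1)}(\mu)}{(k-1)!}. \]
The choice of the weights gives $\|R_\mu\|\le1$. For $f\in\cH$ the vector $R_\mu\theta f$ is the residue at $\mu$ of $\sum_bm_bb=f$, which is zero. Hence $R_\mu$ vanishes on $Y$.

Suppose that $y\ne0$ lies in $(S-\mu)Y$ for all $\mu\in\Delta$. Take $\Omega$ and $G_b$ from Lemma \ref{Uniqueness}, and let $\cC$ be the set of those $b$ for which $G_b\not\equiv0$ on $\Omega$. It is non-empty and at most countable. For $\mu\in\Omega$ write $y=(S-\mu)\tilde y$ with $\tilde y=(\tilde g_b,d_{b,\lambda,k})\in Y$. As $\mu\notin\Lambda$, \eqref{AtMu} gives $d_{b,\mu,1}=G_b(\mu)$ and $d_{b,\mu,k}=0$ for $k\ge2$. From $R_\mu\tilde y=0$ and $\|\tilde y\|<\infty$ we obtain
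\[ \sum_{b\in\cC}G_b(\mu)\,b(\mu)=0\quad\text{and}\quad\sum_{b\in\cC}a_b(\mu)|G_b(\mu)|<\infty\qquad\text{for all }\mu\in\Omega. \]
If $\cC$ is infinite, the second relation contradicts Lemma \ref{Weights}. If $\cC$ is finite, the first relation shows that every $G_b$ vanishes on $\Omega\setminus N(\cC)$. By Lemma \ref{Basis} the set $N(\cC)$ is finite, so every $G_b$ vanishes on $\Omega$, which is again a contradiction.
\end{proof}

\subsection{Construction of a discontinuous intertwiner for a prescribed operator}\label{SecCH}

When $S$ is given in advance, we cannot enlarge the space to make room for poles. Under CH, however, they can be treated countably many at a time. We use the abstract Mittag-Leffler theorem \cite[Appendix A.1]{Dales00} and the stability lemma \cite[Lemma 1.6]{Sinclair76}.

\begin{Th}[Mittag-Leffler]\label{ML}
Let $Z$ be a complete metric space, and let $\psi_n\colon Z\to Z$, $n\ge0$, be continuous maps with dense range. Then the initial terms $y_0$ of the sequences satisfying $y_n=\psi_n(y_{n+1})$ for all $n\ge0$ form a dense subset of $Z$.
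\end{Th}

\begin{Th}[Stability lemma]\label{Stability}
Let $\theta\colon X\to Y$ be an intertwiner of each of the pairs $(T_n,S_n)$, $n\in\N$. Then the sequence of closed subspaces $\overline{S_1\cdots S_n\Sep(\theta)}$ is eventually constant.
\end{Th}

For $\cC\subseteq\cB$ put $L(\cC)=\cO(\ell^2)\cap\spn_\cM\cC$. If the spectral radius of $S$ is less than $\rho$, then $g(S)$ is defined for every $g\in\cO$ by the Taylor series at $0$. This makes each closed $S$-invariant subspace an $\cO$-module.

\begin{Lm}\label{Extension}
Let $S$ have spectral radius less than $\rho$, and let $Z\ne\{0\}$ be topologically divisible for $S$. Let $\cC\subseteq\cB$ be at most countable and let $b_*\in\cB\setminus\cC$. Then every $\cO$-linear map $\theta\colon L(\cC)\to Z$ has an $\cO$-linear extension $\theta\colon L(\cC\cup\{b_*\})\to Z$ with $\|\theta b_*\|\ge1$.
\end{Lm}
\begin{proof}
Write $L=L(\cC)$ and $L'=L(\cC\cup\{b_*\})$. Let $\pi\colon L'\to\cM$ take a function to its coordinate at $b_*$. Then $\ker\pi=L$, and $J=\pi(L')$ is an $\cO$-submodule of $\cM$ containing $1$.

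Let $N$ be the union of the sets $N(\cC_0)$ over all finite $\cC_0\subseteq\cC\cup\{b_*\}$. By Lemma \ref{Basis} it is at most countable. Suppose that $f=\sum_bm_bb\in L'$ and that some $m_b$ has a pole at $\lambda\in\overline\Delta$. Let $k$ be the largest order of the poles of the $m_b$ at $\lambda$. Evaluating $(z-\lambda)^kf$ at $\lambda$ gives a non-trivial relation between the vectors $b(\lambda)$, so $\lambda\in N$.

Hence each $m\in J$ has the form $g/p$, where $p$ is a monic polynomial with zeros in $N$ and $g\in\cO$ does not vanish at these zeros. By Hermite interpolation there is a polynomial $s$ with $1-sg\in p\,\cO$, and therefore
\[ 1/p=sm+(1-sg)/p\in J. \]
The monic polynomials $p$ with zeros in $N$ and $1/p\in J$ form an at most countable set. By B\'ezout's identity, this set is closed under least common multiples. Consequently there are monic polynomials $p_n,q_n$, $n\ge0$, such that
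\[ p_0=1,\qquad p_{n+1}=q_np_n,\qquad J=\bigcup_{n\ge0}p_n^{-1}\cO. \]
Choose $h_n\in L'$ with $\pi h_n=1/p_n$ and $h_0=b_*$. Then $l_n=h_n-q_nh_{n+1}$ belongs to $L$, and $L'$ is the increasing union of the direct sums $L\oplus\cO h_n$.

The maps $\psi_n(y)=q_n(S)y+\theta l_n$ are continuous on $Z$. They have dense range, since $Z$ is topologically divisible. Theorem \ref{ML} yields $y_n\in Z$ with
\[ \|y_0\|>1,\qquad y_n=q_n(S)y_{n+1}+\theta l_n\quad(n\ge0). \]
Define $\theta(l+gh_n)=\theta l+g(S)y_n$ for $l\in L$ and $g\in\cO$. The last displayed relation says that the definitions for $n$ and $n+1$ agree, so we obtain the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UnderCH}]
Statement (ii) is a special case of (i).

\medskip\noindent\textbf{(ii) implies (iii):}

Suppose that $Sy=\lambda y$ with $y\ne0$. Then $|\lambda|<1$, and for a discontinuous linear functional $\varphi$ on $\ell^2$ the map $f\mapsto\varphi(f(\lambda))y$ is a discontinuous intertwiner of $(U,S)$.

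Suppose next that $Z\ne\{0\}$ is topologically divisible. Take $\rho<1$ greater than the spectral radius of $S$. By CH we can list $\cB$ without repetitions as $\{b_\alpha\}_{\alpha<\kappa}$ with $\kappa\le\omega_1$. The modules $L_\alpha=L(\{b_\beta:\beta<\alpha\})$ increase from $L_0=\{0\}$ to $L_\kappa=\cO(\ell^2)$, and $L_\alpha=\bigcup_{\beta<\alpha}L_\beta$ for limit $\alpha$. Every $\alpha<\kappa$ is countable. Applying Lemma \ref{Extension} at successor steps and taking unions at limit steps, we obtain an $\cO$-linear map $\theta\colon\cO(\ell^2)\to Z$ with $\|\theta b\|\ge1$ for all $b\in\cB$. Its restriction to $\cH$ intertwines $(U,S)$, and it is discontinuous because $e_n/n\in\cB$ for all $n$.

\medskip\noindent\textbf{(iii) implies (i):}

Let $\theta$ intertwine $(T,S)$. Then $\Sep(\theta)$ is $S$-invariant. For a non-zero polynomial $p$ put $Z_p=\overline{p(S)\Sep(\theta)}$, so that
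\[ \overline{(S-\lambda)Z_p}=Z_{(z-\lambda)p}\subseteq Z_p. \]
If no $Z_p$ were topologically divisible, we could successively choose $\lambda_1,\lambda_2,\dots$ so that the spaces $Z_{(z-\lambda_1)\cdots(z-\lambda_n)}$ decrease strictly. This contradicts Theorem \ref{Stability} for the pairs $(T-\lambda_n,S-\lambda_n)$. So some $Z_p$ is topologically divisible, and hence zero. Since $p(S)$ is injective, $\Sep(\theta)=\{0\}$.
\end{proof}

\subsection{Continuity of intertwiners when $\non(\mathcal N)<\mathfrak b$}\label{SecLaver}

We denote Lebesgue measure by $m$ and outer measure by $m^*$. Recall that $m^*$ is continuous along increasing sequences of arbitrary sets. The set-theoretic hypothesis is used only in the following lemma, a variant of Pinciroli's result \cite{Pinciroli05} on Egoroff's theorem for non-measurable functions.

\begin{Lm}\label{Egoroff}
Assume $\non(\mathcal N)<\mathfrak b$. For any functions $\varphi_k\colon[-1,1]\to[0,\infty)$, $k\in\N$, and any $\varepsilon>0$ there is a set $D\subseteq[-1,1]$ with $m^*(D)>2-\varepsilon$ on which each $\varphi_k$ is bounded.
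\end{Lm}
\begin{proof}
Take a non-null set $D'$ of size $\non(\mathcal N)$, and put $D_0=(D'+\Q)\cap[-1,1]$. If $m(E)>0$, then $E+\Q$ has null complement and so meets $D'$. It follows that $m^*(D_0)=2$. As $|D_0|<\mathfrak b$, one sequence $(n_k)\in\N^\N$ eventually dominates $(\varphi_k(a))_k$ for every $a\in D_0$. Hence the sets $\{a\in D_0:\varphi_k(a)\le jn_k\text{ for all }k\}$ increase to $D_0$ as $j\to\infty$, and one of them has outer measure greater than $2-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Laver}]
Applying the same real affine function to $T$ and $S$, we may assume that the spectrum of $S$ lies in $I=[0,1]$. By the spectral theorem we may then enlarge the range space to $L^2(I)=L^2(I;\mathcal E)$, where $\mathcal E$ is a Hilbert space, and take $S$ to be multiplication by the variable $t$.

Suppose that an intertwiner $\theta\colon X\to L^2(I)$ is discontinuous, and pick $y\in\Sep(\theta)$ with $\|y\|=2$. Choose $\varepsilon\in(0,1)$ so that $\|y\|_{L^2(E)}\ge1$ for every measurable $E\subseteq I$ with $m(I\setminus E)<\varepsilon$. Call such sets $E$ \emph{large}. Let $\{s_k\}_{k\in\N}$ list the rational points of $I$ without repetitions.

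\medskip\noindent\textbf{An entire curve on which $\theta$ is unbounded:}

Put $\Pi_k(z)=\prod_{j<k}(z-s_j)/(s_k-s_j)$. We choose vectors $x_k\in X$ recursively. Given the earlier ones, let $x_k'=\sum_{j<k}\Pi_j(s_k)x_j$ and $C_k=\|\theta x_k'\|+k+1$. Since $C_ky\in\Sep(\theta)$, there is $x_k$ with
\[ \|x_k\|\max_{|z|\le k}|\Pi_k(z)|\le2^{-k},\qquad\|\theta x_k-C_ky\|\le1. \]
Then $F(z)=\sum_k\Pi_k(z)x_k$ is an entire $X$-valued function, and $F(s_k)=x_k'+x_k$. Writing $u(s)=\theta(F(s))$, we get
\begin{equation}\label{Lower}
\|u(s_k)\|_{L^2(E)}\ge k\qquad\text{for all $k$ and all large }E.
\end{equation}

\noindent\textbf{A local estimate for $u$:}

Let $F(z)=\sum_{n\ge0}z^n\xi_n$, and for $a\in[-1,1]$ put $v(a)=\theta\big(\sum_n(T+a)^n\xi_n\big)$. For $s\in I$ we have
\[ \sum_{n\ge0}(T+a)^n\xi_n-F(s)=(T+a-s)\sum_{n\ge1}\sum_{j=0}^{n-1}s^{n-1-j}(T+a)^j\xi_n, \]
and the series converge because $\|\xi_n\|^{1/n}\to0$. Applying $\theta$ gives $v(a)-u(s)=(t+a-s)h_{a,s}$ for some $h_{a,s}\in L^2(I)$. Put $c(a,s)=\|h_{a,s}\|$.

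Let $s,s'\in I$ with $\delta=|s-s'|>0$, and let $I_a=\{t\in I:|t+a-s'|<\delta\}$. On $I_a$ we have $|t+a-s|<2\delta$, so
\begin{equation}\label{Local}
\|u(s)-u(s')\|_{L^2(I_a)}\le\delta\big(c(a,s')+2c(a,s)\big).
\end{equation}

\noindent\textbf{The contradiction:}

By Lemma \ref{Egoroff} there is $D\subseteq[-1,1]$ with $m^*(D)>2-\varepsilon$ and $M_k=\sup_{a\in D}c(a,s_k)<\infty$ for all $k$. For each $s\in I$ the sets $D_{s,n}=\{a\in D:c(a,s)\le n\}$ increase to $D$. Hence $I$ is covered by the sets
\[ \Sigma_n=\{s\in I:\|u(s)\|\le n,\ m^*(D_{s,n})>2-\varepsilon\},\qquad n\in\N. \]
By Baire's theorem some $\Sigma_n$ is dense in an open subinterval of $I$. Choose $k>n+1$ with $s_k$ in that subinterval. Then choose $s\in\Sigma_n$ such that $\delta=|s-s_k|$ is positive and $3\delta(M_k+2n)^2\le1$.

Let $\{a_i\}$ be a maximal subset of $D_{s,n}$ with mutual distances at least $\delta$. It has at most $3/\delta$ points. Put $E=\bigcup_iI_{a_i}$, where $s'=s_k$. By maximality, the measurable set $\{s_k-t:t\in I\setminus E\}\subseteq[-1,1]$ is disjoint from $D_{s,n}$. Its measure is therefore less than $\varepsilon$, so $E$ is large. Summing the squares of \eqref{Local} over the $a_i$, we obtain
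\[ \|u(s)-u(s_k)\|_{L^2(E)}^2\le\frac3\delta\,\delta^2(M_k+2n)^2\le1. \]
Thus $\|u(s_k)\|_{L^2(E)}\le n+1<k$, which contradicts \eqref{Lower}.
\end{proof}

\section{Acknowledgements}

Besides the idea taken from \cite{Bereza25}, several devices are borrowed. The diagonal choice in Lemma \ref{Weights} follows the method of Sierpi\'nski and Zygmund \cite{SZ23}. The recursion in paragraph \ref{SecCH}, which meets countably many interpolation conditions at each step, is modelled on Erd\H{o}s's treatment of Wetzel's problem \cite{Erdos64}. The abstract Mittag-Leffler theorem is a standard tool in automatic continuity, notably in the work of Allan, Esterle and Sinclair; see \cite{Dales00}. The argument for Lemma \ref{Egoroff} is due to Pinciroli \cite{Pinciroli05}, who built on work of T.~Weiss.

\begin{thebibliography}{99}

\bibitem{AEV08} J. Alaminos, J. Extremera, A. R. Villena, A note on the continuity of operators intertwining with convolution operators, Taiwanese J. Math. 12 (2008) 337--340.

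\bibitem{BJ95} T. Bartoszy\'nski, H. Judah, Set Theory: On the Structure of the Real Line, A K Peters, 1995.

\bibitem{Bereza25} I. Bereza, On a conjecture of de Branges, arXiv:2507.12576 (2025).

\bibitem{Boas54} R. P. Boas, Entire Functions, Academic Press, 1954.

\bibitem{Dales00} H. G. Dales, Banach Algebras and Automatic Continuity, Clarendon Press, 2000.

\bibitem{Erdos64} P. Erd\H{o}s, An interpolation problem associated with the continuum hypothesis, Michigan Math. J. 11 (1964) 9--10.

\bibitem{Johnson67} B. E. Johnson, Continuity of linear operators commuting with continuous linear operators, Trans. Amer. Math. Soc. 128 (1967) 88--102.

\bibitem{JS69} B. E. Johnson, A. M. Sinclair, Continuity of linear operators commuting with continuous linear operators. II, Trans. Amer. Math. Soc. 146 (1969) 533--540.

\bibitem{LWZ95} R. Lange, S. Wang, Y. Zhong, Automatic continuity for weakly decomposable operators, Pacific J. Math. 171 (1995) 245--259.

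\bibitem{LN86} K. B. Laursen, M. M. Neumann, Decomposable operators and automatic continuity, J. Operator Theory 15 (1986) 33--51.

\bibitem{LN00} K. B. Laursen, M. M. Neumann, An Introduction to Local Spectral Theory, Clarendon Press, 2000.

\bibitem{Pinciroli05} R. Pinciroli, On the independence of a generalized statement of Egoroff's theorem from ZFC, after T. Weiss, arXiv:math/0512546 (2005).

\bibitem{SZ23} W. Sierpi\'nski, A. Zygmund, Sur une fonction qui est discontinue sur tout ensemble de puissance du continu, Fund. Math. 4 (1923) 316--318.

\bibitem{Sinclair74} A. M. Sinclair, A discontinuous intertwining operator, Trans. Amer. Math. Soc. 188 (1974) 259--267.

\bibitem{Sinclair76} A. M. Sinclair, Automatic Continuity of Linear Operators, London Math. Soc. Lecture Note Ser. 21, Cambridge University Press, 1976.

\bibitem{Vrbova72} P. Vrbov\'a, On continuity of linear transformations commuting with generalized scalar operators in Banach space, \v{C}asopis P\v{e}st. Mat. 97 (1972) 142--150.

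\end{thebibliography}

\end{document}
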